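\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ralg}{\RR_{\mathsf{alg}}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\num}[1]{\underline{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Polynomial Interpretations over the Natural, Rational and Real
Numbers: Separation by Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Termination of a term rewrite system can be proved by interpreting its
function symbols as polynomials over the natural, rational or real numbers.
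Neurauter and Middeldorp determined how these three methods are related.
Their main theorem says that some systems can be handled over the natural
numbers but not over the reals or rationals. We give a short proof of this
theorem with a system of two rules, built from one constant and one binary
symbol. The proof compares only degrees and slopes. The remaining
separations need at most three rules each, and the same systems also work
for incremental termination proofs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A polynomial interpretation proves termination of a term rewrite system
(TRS) by assigning monotone polynomials to the function symbols so that
every rule decreases the value of a term. Lankford~\cite{L79} used the
natural numbers as domain, and Dershowitz~\cite{D79} considered the reals.
The present form of the method over $\QQ$ and $\RR$, in which a decrease
must be at least some fixed $\delta>0$, is due to Hofbauer~\cite{H01} and
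Lucas~\cite{L05}.

Lucas~\cite{L06} showed that $\QQ$ can succeed where $\NN$ fails, and that
$\RR$ can succeed where both fail. Neurauter and
Middeldorp~\cite{NM10,NM14} completed the comparison. Success over $\QQ$
implies success over $\RR$, but success over $\NN$ does not. Moreover, a TRS
may be handled over both $\NN$ and $\RR$ and yet not over $\QQ$.

Their proof that $\RR$ does not subsume $\NN$ uses twelve rules over five
symbols. These force one symbol to be a successor function with step
exactly $\delta$, another to be addition, and a third to be quadratic.
Interpolation then determines the quadratic, which turns out to take
negative values. The separation of $\NN$ and $\RR$ from $\QQ$ takes 26
rules. Both systems lose their separating property when rules may be removed
incrementally, so two further systems, of 12 and 20 rules, are constructed
for that setting. We know of no simpler proof in the later literature.

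In this article we prove all these results from one observation: over a
dense domain, fixing an argument of a monotone polynomial at a value above
$\delta$ cannot lower its degree in the other argument. Over $\NN$ it can.
This makes it unnecessary to determine any value of the interpretation, or
to tie it exactly to $\delta$. Table~\ref{tab:summary} lists the resulting
systems. It is slightly stronger than the comparison in~\cite{NM14}, since
in every row a direct proof in one domain is set against the absence of even
an incremental proof in another.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
TRS & rules & direct proof over & no incremental proof over &
rules in \cite{NM14} \\
 & & & & (direct / incremental) \\
\hline
$\R_1$ & 2 & $\NN$ & $\QQ$, $\RR$ & 12 / 12 \\
$\R_2$ & 3 & $\NN$, $\RR$ & $\QQ$ & 26 / 20 \\
$\R_3$ & 1 & $\QQ$, $\RR$ & $\NN$ & 1 / 1 \\
$\R_4$ & 2 & $\RR$ & $\NN$, $\QQ$ & 7 / 7 \\
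\hline
\end{tabular}
\caption{The separating systems.}
\label{tab:summary}
\end{table}

Several ingredients are not ours. The system $\R_3$ and the two short
arguments of Section~\ref{sec:qr} come from~\cite{NM14} and are included
for completeness. The plan of exploiting a polynomial that is admissible
only on the integers is that of~\cite{NM10}. Constraining an interpretation
through degrees and leading coefficients is a technique used
in~\cite{NM10,NM14} and in the undecidability proofs of Mitterwallner,
Middeldorp and Thiemann~\cite{MMT23}, who also build numerals from a binary
symbol. Forcing an irrational coefficient goes back to~\cite{L06}, and doing
so by two opposite slope inequalities appears in~\cite{NM14}. What is new
here is the use of the drop in degree, and the systems $\R_1$, $\R_2$ and
$\R_4$.

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:qr}
treats the inclusions. The main theorem is proved in Section~\ref{sec:nr},
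which does not depend on Section~\ref{sec:qr}. Section~\ref{sec:nrq}
separates $\NN$ and $\RR$ from $\QQ$. Section~\ref{sec:inc} covers
incremental proofs and completes Table~\ref{tab:summary}, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

We write $\Ralg$ for the field of real algebraic numbers. For
$D\in\{\NN,\QQ,\Ralg,\RR\}$, the set of non-negative elements of $D$ is
denoted by $D_0$.

\subsection*{Polynomials}

Constant polynomials, including zero, have degree $0$. Degrees of
univariate polynomials multiply under composition. A polynomial of degree
$1$ is \emph{linear}, and its leading coefficient is its \emph{slope}. We
use the following elementary fact throughout.
\begin{quote}
(G)\quad If $p,q\in\RR[x]$ satisfy $0\leq p(x)\leq q(x)$ for all large
$x\in\NN$, then $\deg p\leq\deg q$. If the degrees are equal, the leading
coefficient of $p$ is at most that of $q$.
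\end{quote}
In particular, a polynomial that is non-negative and bounded on $\NN$ is
constant.

Let $h\in\RR[x,y]$ have degree $m$ in $x$ and degree $n$ in $y$. For a
number $u$, the univariate polynomials $h(x,u)$ and $h(u,y)$ are the
\emph{slices} of $h$ at $u$. Their degrees are at most $m$ and $n$,
respectively. We call $u$ \emph{generic} for $h$ if their degrees are
exactly $m$ and $n$. A drop in degree requires $u$ to be a root of the
coefficient of $x^m$ or of $y^n$. Hence all but finitely many numbers are
generic.

\subsection*{Polynomial Interpretations}

See~\cite{BN98} for background on rewriting. Our definitions are those
of~\cite{NM14}, stated uniformly for all domains.

\begin{defi}
A \emph{polynomial interpretation over $D$} consists of a positive
$\delta\in D$ and, for each $k$-ary function symbol $\m{f}$, a polynomial
$\m{f}_D$ in $k$ variables that maps $D_0^k$ into $D_0$. The coefficients
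lie in $D$, except that for $D=\NN$ they lie in $\ZZ$ and $\delta=1$.

The interpretation is \emph{strictly monotone} if increasing one argument
of any $\m{f}_D$ by at least $\delta$ increases its value by at least
$\delta$. It is \emph{weakly monotone} if increasing an argument never
decreases the value. In both cases the arguments range over $D_0$.

Each term $t$ evaluates to a polynomial $[t]$ in its variables. The
interpretation is \emph{compatible} with a rule $\ell\to r$ if
$[\ell]\geq[r]+\delta$ for all values of the variables in $D_0$, and
\emph{weakly compatible} if $[\ell]\geq[r]$ for all such values. These
notions apply to a TRS rule by rule. A TRS is \emph{polynomially terminating
over $D$} if some strictly monotone interpretation over $D$ is compatible
with it.
\end{defi}

Strict monotonicity implies weak monotonicity over $\NN$, but not over
$\QQ$ or $\RR$. In every domain, the slices of a strictly monotone binary
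polynomial at points of $D_0$ are non-constant.

\begin{rem}
Lucas~\cite{L06} admits more general subsets of $\RR$ as carriers, $\NN$
among them. Under that convention $\RR$ subsumes $\NN$ by definition. All
statements below refer to the carriers $D_0$, as in~\cite{NM14}.
\end{rem}

\section{The Rationals vs.\ the Reals}
\label{sec:qr}

Each requirement on an interpretation says that certain polynomials are
non-negative whenever their variables range over $D_0$. For
well-definedness, compatibility and weak compatibility these are $\m{f}_D$,
$[\ell]-[r]-\delta$ and $[\ell]-[r]$. For strict and weak monotonicity they
are
\[
\m{f}_D(\dots,x_i+\delta+z,\dots)-\m{f}_D(\dots,x_i,\dots)-\delta
\quad\text{and}\quad
\m{f}_D(\dots,x_i+z,\dots)-\m{f}_D(\dots,x_i,\dots).
\]
The two theorems of this section, both from~\cite{NM14}, follow from this
description. The second extends a result of Lucas~\cite{L07}.

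\begin{thm}
\label{thm:qr}
Polynomial termination over $\QQ$ implies polynomial termination
over~$\RR$.
\end{thm}
\begin{proof}
A polynomial that is non-negative on $\QQ_0^k$ is non-negative on $\RR_0^k$
by continuity. So every requirement that an interpretation meets over $\QQ$
is met by the same interpretation over $\RR$.
\end{proof}

\begin{thm}
\label{thm:alg}
For finite TRSs, polynomial termination over $\RR$ and over $\Ralg$
coincide.
\end{thm}
\begin{proof}
Symbols that do not occur in the rules can be interpreted by the sum of
their arguments. Fix a bound on the degrees for the finitely many other
symbols. The existence of $\delta$ and of coefficients that meet the
requirements is then a first-order sentence about ordered fields, with
integer coefficients. By the Tarski--Seidenberg transfer
principle~\cite[Theorem~2.80]{BPR06}, such a sentence holds in $\RR$ exactly
if it holds in the real closed subfield $\Ralg$.
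\end{proof}

\section{The Integers vs.\ the Reals}
\label{sec:nr}

We now construct a TRS that is polynomially terminating over $\NN$ and not
over $\QQ$ or $\RR$.

\subsection{Motivation}

Consider the polynomial
\begin{equation}
\label{eq:hN}
h(x,y)=x+y+1+x(x-1)(x-2)\,y^3 .
\tag{$*$}
\end{equation}
On $\NN$ the factor $x(x-1)(x-2)$ is non-negative and non-decreasing, so $h$
is well-defined and strictly monotone there. The slice $h(2,y)$ is linear,
whereas $h(3,y)$ is cubic. Monotonicity makes the slices $h(u,y)$ with $u<2$
linear too. Over $\NN$ there are only two such $u$, and the coefficient of
$y^3$ can vanish at both. Over a dense domain it would have to vanish at
infinitely many points, and hence everywhere.

So we need one rule that provides a ground term with value above $\delta$,
and one rule that can be oriented only if the degree drops at that value.

\subsection{Main Theorem}

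Let $\m{0}$ be a constant and $\m{h}$ a binary symbol. We abbreviate ground
terms by \emph{numerals}: $\num{0}=\m{0}$ and
$\num{k+1}=\m{h}(\m{0},\num{k})$. The TRS $\R_1$ consists of the rules
\begin{align}
\m{h}(\m{0},\m{0}) &\to \m{0} \label{r:one}\\
\m{h}(\num{3},\m{h}(\num{3},x)) &\to
\m{h}(\num{2},\m{h}(\num{2},\m{h}(x,x))) \label{r:two}
\end{align}
When an interpretation is given, we write $h$ for $\m{h}_D$.

\begin{lem}
\label{lem:R1N}
The TRS $\R_1$ is polynomially terminating over $\NN$.
\end{lem}
\begin{proof}
Interpret $\m{0}$ by $0$ and $\m{h}$ by~\eqref{eq:hN}. Then $[\num{k}]=k$,
and rule~\eqref{r:one} yields $1>0$. Since $h(2,y)=y+3$ and
$h(3,y)=6y^3+y+4$, every $x\in\NN$ satisfies
\[
h(3,h(3,x))\geq(x^2+4)^3>x^6+2x+7\geq h(x,x)+6=h(2,h(2,h(x,x))).
\]
This is compatibility with rule~\eqref{r:two}.
\end{proof}

The next lemma is the only place in this section where density is used.

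\begin{lem}
\label{lem:generic}
Let $D\in\{\QQ,\RR\}$, let $h$ be a polynomial that is non-negative on
$D_0^2$, and let $a\in D_0$. Suppose there is an $\varepsilon>0$ such that
$h(u,y)\leq h(a,y)$ and $h(x,u)\leq h(x,a)$ for all $x,y,u\in D_0$ with
$u\leq\varepsilon$. Then $a$ is generic for $h$.
\end{lem}
\begin{proof}
There are infinitely many such $u$, so one of them is generic. By (G), the
degrees of the slices at $a$ are at least those of the slices at $u$.
\end{proof}

\begin{lem}
\label{lem:one}
If a strictly monotone interpretation over $\QQ$ or $\RR$ is compatible with
rule~\eqref{r:one}, then $[\num{2}]$ is generic for $h$.
\end{lem}
\begin{proof}
The rule gives $[\num{1}]\geq[\num{0}]+\delta$. Applying
$h([\num{0}],\cdot)$ gives $[\num{2}]\geq[\num{1}]+\delta\geq2\delta$. By
strict monotonicity, Lemma~\ref{lem:generic} applies with $a=[\num{2}]$ and
$\varepsilon=\delta$.
\end{proof}

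\begin{lem}
\label{lem:two}
If a strictly monotone interpretation is weakly compatible with
rule~\eqref{r:two}, then $[\num{2}]$ is not generic for $h$.
\end{lem}
\begin{proof}
Put $a=[\num{2}]$, $b=[\num{3}]$ and $d(x)=h(x,x)$, so that
\[
h(b,h(b,x))\geq h(a,h(a,d(x)))\qquad\text{for all }x\in D_0 .
\]
Suppose that $a$ is generic, and let $n\geq1$ be the degree of $h$ in $y$.
The left-hand side has degree at most $n^2$ and the right-hand side has
degree $n^2\deg d$, so $\deg d\leq1$. Monotonicity in both arguments gives
$d(\delta)\geq d(0)+2\delta$. Hence $d$ is linear, with slope $\sigma\geq2$.

For $u\in D_0$ and $x\geq u+\delta$ we have $0\leq h(u,x)\leq d(x)$. By (G),
each slice $h(u,y)$ is therefore linear, with slope in $(0,\sigma]$. This
slope is a polynomial in $u$. Being bounded, it is a constant $\beta>0$. The
two sides of the displayed inequality now have slopes $\beta^2$ and
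$\beta^2\sigma>\beta^2$, contrary to (G).
\end{proof}

Lemmata~\ref{lem:one} and~\ref{lem:two} exclude a strictly monotone
interpretation over $\QQ$ or $\RR$ that is compatible with both rules.
With Lemma~\ref{lem:R1N}, this proves the main theorem of~\cite{NM10,NM14}.

\begin{thm}
\label{thm:main}
The TRS $\R_1$ is polynomially terminating over $\NN$, but neither over
$\RR$ nor over $\QQ$. \qed
\end{thm}

\section{The Integers and Reals vs.\ the Rationals}
\label{sec:nrq}

We keep rule~\eqref{r:one} and replace rule~\eqref{r:two} by a pair of rules
that can be oriented in two ways: by a drop in degree, or by using the
golden ratio $\varphi=(1+\sqrt5)/2$ as a slope. For terms $s$ and $t$ let
\[
A(s,t)=\m{h}(t,\m{h}(t,\m{h}(s,t))),\qquad
B(s,t)=\m{h}(s,\m{h}(s,t)),\qquad
t'=B(t,t).
\]
We use the same notation for the corresponding functions on $D_0$. Let
$\G(t)$ consist of the rules
\begin{align}
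A(x,t') &\to B(x,t) \label{r:AB}\\
B(x,t') &\to A(x,t) \label{r:BA}
\end{align}
The TRS $\R_2$ is $\G(\num{2})$ together with rule~\eqref{r:one}. The TRS
$\R_4$, needed in Section~\ref{sec:inc}, is $\G(y)$ for a variable $y$
different from $x$.

\begin{lem}
\label{lem:pos}
The TRS $\R_2$ is polynomially terminating over $\NN$. Both $\R_2$ and
$\R_4$ are polynomially terminating over $\RR$.
\end{lem}
\begin{proof}
Over $\NN$ we reuse the interpretation of Lemma~\ref{lem:R1N}, in which
$[\num{2}']=h(2,h(2,2))=8$. Put $w=h(x,8)$. Then $w\geq x$ and
$w\geq h(x,2)+6$. Monotonicity and the inequality in the proof of that lemma
give
\begin{align*}
A(x,8)&=h(8,h(8,w))\geq h(3,h(3,w))>h(w,w)\geq B(x,2),\\
B(x,8)&=h(x,w)>w\geq h(x,2)+6=A(x,2).
\end{align*}

Over $\RR$ take $\delta=1$, $\m{0}_\RR=0$ and $h(x,y)=x+\varphi y+1$. This
interpretation is strictly monotone and compatible with rule~\eqref{r:one}.
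From $\varphi^2=\varphi+1$ we obtain
\[
A(x,z)=\varphi^2(x+\varphi^2z+2),\qquad
B(x,z)=\varphi^2(x+z+1),\qquad
z'=\varphi^2(2z+1)\geq\varphi^2z+2
\]
for $x,z\in\RR_0$. So $A(x,z')-B(x,z)=\varphi^2(\varphi^2z'-z+1)$ and
$B(x,z')-A(x,z)=\varphi^2(z'-\varphi^2z-1)$ are both at least $\varphi^2>1$.
This is compatibility with $\G(y)$, and hence with its instance
$\G(\num{2})$.
\end{proof}

\begin{lem}
\label{lem:gold}
Consider a strictly monotone interpretation over $D\in\{\NN,\QQ\}$, and let
$u,v\in D_0$ with $u$ generic for $h$. Then the inequalities
\[
A(x,v)\geq B(x,u)\qquad\text{and}\qquad B(x,v)\geq A(x,u)
\]
cannot both hold for all $x\in D_0$.
\end{lem}
\begin{proof}
Suppose they do. Let $m,n\geq1$ be the degrees of $h$ in $x$ and $y$. Since
$u$ is generic, $A(x,u)$ has degree $n^2m$, while $B(x,v)$ has degree at
most $m+nm$. The second inequality thus gives $n^2\leq n+1$, so $n=1$. Write
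$h(x,y)=c(x)\,y+e(x)$. The polynomials $c$ and $e$ are non-negative on $D_0$
because $h$ is, and $c\neq0$.

The first inequality now gives $A(x,v)\geq c(x)\,h(x,u)\geq0$. Here $A(x,v)$
has degree at most $m$, and $c(x)\,h(x,u)$ has degree $\deg c+m$. Hence $c$
is a rational constant $\beta$, and $e$ has degree $m\geq1$.

Up to additive constants, the two $A$-expressions are now $\beta^2e(x)$ and
the two $B$-expressions are $(1+\beta)\,e(x)$. As $e(x)\to\infty$, the two
inequalities yield $\beta^2=1+\beta$. This equation has no rational
solution.
\end{proof}

\begin{thm}
\label{thm:nrq}
The TRS $\R_2$ is polynomially terminating over $\NN$ and over $\RR$, but
not over $\QQ$.
\end{thm}
\begin{proof}
The positive part is Lemma~\ref{lem:pos}. In a strictly monotone
interpretation over $\QQ$ compatible with $\R_2$, the number $u=[\num{2}]$
would be generic by Lemma~\ref{lem:one}. Rules~\eqref{r:AB}
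and~\eqref{r:BA} would then contradict Lemma~\ref{lem:gold} with $v=u'$.
\end{proof}

\section{Incremental Termination Proofs}
\label{sec:inc}

An incremental proof removes the rules in rounds, with a new interpretation
in each round. We follow the definition in~\cite{NM14}.

\begin{defi}
\label{def:inc}
The TRSs that are \emph{incrementally polynomially terminating over $D$} are
defined inductively. A TRS $\R$ has this property if
\begin{enumerate}
\item[(a)] it is polynomially terminating over $D$, or
\item[(b)] some weakly and strictly monotone interpretation over $D$ is
weakly compatible with $\R$ and compatible with a non-empty
$\mathcal{S}\subsetneq\R$ such that $\R\setminus\mathcal{S}$ has the
property.
\end{enumerate}
\end{defi}

In case~(b), rule~\eqref{r:one} need not be oriented strictly, so
Lemma~\ref{lem:one} does not apply. Weak monotonicity makes up for this.

\begin{lem}
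\label{lem:inc}
Let $\R$ be a TRS over $\{\m{0},\m{h}\}$ that contains rule~\eqref{r:one}
and is incrementally polynomially terminating over $D\in\{\QQ,\RR\}$. Then
there is a strictly monotone interpretation over $D$, weakly compatible with
$\R$, in which $[\num{2}]$ is generic for $h$.
\end{lem}
\begin{proof}
Case~(a) is Lemma~\ref{lem:one}. In case~(b) take the interpretation given
there. Rule~\eqref{r:one} and weak monotonicity yield
$0\leq[\num{0}]\leq[\num{1}]\leq[\num{2}]$. If $[\num{2}]=0$, then
$\m{0}_D=0$ and $h(0,0)=0$. Every term then evaluates to $0$ when its
variables are $0$. So the interpretation is compatible with no rule,
although $\mathcal{S}\neq\varnothing$. Hence $[\num{2}]>0$, and by weak
monotonicity Lemma~\ref{lem:generic} applies with $a=\varepsilon=[\num{2}]$.
\end{proof}

The last system of Table~\ref{tab:summary} is
$\R_3=\{\m{f}(\m{a})\to\m{f}(\m{g}(\m{a}))\}$, which we take
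from~\cite{NM14} along with its analysis. We can now state the complete
comparison.

\begin{thm}
\label{thm:all}
Incremental polynomial termination over $\QQ$ implies incremental polynomial
termination over $\RR$, and for finite TRSs the latter coincides with
incremental polynomial termination over $\Ralg$. Moreover:
\begin{enumerate}
\item $\R_1$ is polynomially terminating over $\NN$, but not even
incrementally over $\QQ$ or $\RR$.
\item $\R_2$ is polynomially terminating over $\NN$ and $\RR$, but not even
incrementally over $\QQ$.
\item $\R_3$ is polynomially terminating over $\QQ$ and $\RR$, but not even
incrementally over $\NN$.
\item $\R_4$ is polynomially terminating over $\RR$, but not even
incrementally over $\NN$ or $\QQ$.
\end{enumerate}
\end{thm}
\begin{proof}
The requirements in each round of an incremental proof have the form
described in Section~\ref{sec:qr}. The first sentence follows by applying
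the proofs of Theorems~\ref{thm:qr} and~\ref{thm:alg} to each round
separately.

The positive parts of 1, 2 and 4 are Lemmata~\ref{lem:R1N}
and~\ref{lem:pos}. The negative part of 1 follows from
Lemmata~\ref{lem:inc} and~\ref{lem:two}. That of 2 follows from
Lemmata~\ref{lem:inc} and~\ref{lem:gold}, with $u=[\num{2}]$ and $v=u'$.

For 4, either case of Definition~\ref{def:inc} supplies a strictly monotone
interpretation that is weakly compatible with $\R_4$. Since $D_0$ is
infinite, we may assign to $y$ a generic $u\in D_0$. For $D\in\{\NN,\QQ\}$
this contradicts Lemma~\ref{lem:gold} with $v=u'$.

For 3, let $D\in\{\QQ,\RR\}$ and take $\delta=1$, $\m{a}_D=\frac12$,
$\m{f}_D(x)=4x$ and $\m{g}_D(x)=x^2$. These are strictly monotone, because
$x\geq y+1$ and $y\geq0$ imply $x^2-y^2=(x-y)(x+y)\geq1$. The two sides of
the rule evaluate to $2$ and $1$. Over $\NN$, strict monotonicity forces
$\m{g}_\NN(x)\geq x$ and thus $[\m{f}(\m{g}(\m{a}))]\geq[\m{f}(\m{a})]$. So
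case~(a) fails, and case~(b) cannot apply to a single rule.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

Over $\NN$ a monotone polynomial may lose degree on an arbitrarily long
initial segment of the domain. Over $\QQ$ and $\RR$ it cannot lose degree
beyond $\delta$. This difference accounts for both separations of Neurauter
and Middeldorp, in the direct and in the incremental setting, and the single
polynomial~\eqref{eq:hN} serves for both over $\NN$.

The first rule of $\R_1$ is there only to move $[\num{2}]$ away from zero
and, in a direct proof, past $\delta$. We do not know whether
Theorem~\ref{thm:main} has a witness with just one rule.

\end{document}
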